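\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\nm}{\mathsf{nm}}
\newcommand{\role}{\mathsf{role}}
\newcommand{\mask}{\mathsf{mask}}
\newcommand{\ind}{\mathsf{index}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\poly}{\mathrm{poly}}

\title{Deterministic Fountain Codes for Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

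\begin{abstract}
A fountain code turns a message into a very long stream of bits, so that any sufficiently informative set of positions determines the message. Capacity-achieving fountain codes draw their codebook at random and give it to the sender and to all receivers. Deterministic efficient constructions are known when the receiver gets a prefix of the stream.

We construct a deterministic fountain code that achieves capacity for \emph{every} set of received bit positions and \emph{every} noise sequence. A $k$-bit message is encoded into a stream of length at least $2^{k^c}$, for a constant $c>0$. Any $n\le k^{1+c}$ positions whose empirical information exceeds $k$ by $n/k^c$ can be decoded in time $k^{1+\alpha}$, for an arbitrarily small constant $\alpha$. For each choice of positions and noise, the decoder fails on at most a $2^{-k^c}$ fraction of the messages. In this model no deterministic code can succeed on all messages, and no code without shared randomness can have an infinite stream.

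The main step is a way of hiding a short key in the stream so that it can be read from an arbitrary noisy set of positions. It is based on non-malleable extractors.
\end{abstract}

\section{Introduction}
A satellite broadcasts a file to many receivers and hears nothing back. One receiver tunes in late. Another is shadowed most of the time and catches only isolated bits. A third listens throughout, over a link whose quality keeps changing. We would like to serve all of them with one stream, so that each can stop once the information it has collected slightly exceeds the size of the file.

This is the \emph{digital fountain} of Byers, Luby, Mitzenmacher and Rege~\cite{BLMR}, over a noisy channel. LT and Raptor codes~\cite{Luby,Shok} realize it for erasures. Shamai, Telatar and Verd\'u~\cite{STV} showed that on a memoryless channel nothing is lost in capacity when the received positions are chosen in the worst possible way. Wang and Luo~\cite{WL} gave efficient concatenated codes for this model. All these solutions use a random codebook that the sender and the receivers share. The randomness makes a fixed set of positions behave like a random one.

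Applebaum, David and Even~\cite{ADE} asked whether such randomness is necessary. They removed it for a receiver that gets a \emph{prefix} of the stream over a binary symmetric channel (BSC). They left open the case of a receiver that joins late and sees a window of consecutive bits. The fountain model asks for more. The received set has no structure, it may be an exponentially small part of the stream, and the noise need not be stationary.

\subsection{Our Results}
We show that shared randomness is not needed in the fountain model either.

A \emph{reception} consists of a set $S$ of $n$ positions, a partition of $S$ into classes $S_1,\dots,S_\Lambda$, and a noise vector $e\in\bit^S$. The receiver sees $S$, the partition, and the bits $y_t=\enc(x,t)\oplus e_t$ for $t\in S$. The classes describe whatever the receiver knows about the reliability of its bits. A receiver that knows nothing uses a single class. If $\rho_i$ is the fraction of flipped bits in $S_i$, the \emph{information} of the reception is
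\[
I=\sum_i |S_i|\,(1-H(\rho_i)),
\]
where $H$ is the binary entropy function. Neither the encoder nor the decoder is told the $\rho_i$'s.

\begin{theorem}[Main theorem]\label{thm:main}
For every $\alpha>0$ there are a constant $c>0$ and deterministic algorithms $\enc$ and $\dec$ such that, for all sufficiently large $k$, the encoder maps $x\in\bit^k$ to a stream of at least $2^{k^c}$ bits and the following hold.
\begin{itemize}
\item (\textbf{Capacity achieving}) Fix any reception with $n\le k^{1+c}$ positions, at most $k^c$ classes, and information $I\ge k+n/k^c$. Then
\[
\Pr_{x}[\dec\text{ does not output }x]\le 2^{-k^c}.
\]
The bound holds even if only the first $k^\alpha$ bits of $x$ are uniform and the others are fixed arbitrarily.
\item (\textbf{Efficiency}) After preprocessing $x$ in time $k^{1+\alpha}$, any bit of the stream can be computed in time $k^\alpha$. Decoding takes time $k^{1+\alpha}$.
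\end{itemize}
\end{theorem}

A sender with private coins can fill the first $k^\alpha$ bits with them. The error bound then holds for \emph{every} message, even if the reception depends on the message, and the receivers need not know the coins.

Since the noise vector is arbitrary, the theorem also covers random noise. Write $C(p)=1-H(p)$.

\begin{corollary}\label{cor:bsc}
Let $S$ be any set of $n\le k^{1+c}$ positions, and flip each position $t\in S$ independently with probability $p_t\le 1/2$. Assume that the receiver knows the $p_t$'s, or that they are all equal. If $\sum_{t\in S}C(p_t)\ge k+4n/k^c$, then a uniform message is recovered except with probability $2\cdot2^{-k^c}$.
\end{corollary}

Repeating the stream periodically gives an infinite codeword that achieves the capacity of every BSC from every window. This answers the question of~\cite{ADE} for average error, with a polynomially small gap to capacity.

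Theorem~\ref{thm:main} excludes a small fraction of the messages and has a finite stream. Neither restriction can be dropped, even without noise.

\begin{proposition}\label{prop:limits}
Let $k\ge2$, and suppose that the stream has $T$ bits.
\begin{enumerate}
\item If $T\ge 3n$, then for every deterministic code there are $n$ positions on which two codewords coincide.
\item If $T\ge n\cdot2^{2^{k}}$, then for every deterministic code there are $n$ positions from which at most two messages are decoded correctly.
\item If $T\ge n\cdot 2^{2^{r+2}}$, then for every code with $r$ private coins there are $n$ positions from which some message is never decoded correctly.
\end{enumerate}
\end{proposition}

\paragraph{Comparison to earlier codes.}
The code of~\cite{ADE} handles prefixes and a fixed BSC. In that setting it works for every message and has an almost exponentially small error, which is better than our bound.

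The closest work to ours is by Guruswami and Smith~\cite{GS}. They gave explicit capacity-achieving codes, without shared randomness, for an arbitrary noise vector that is oblivious to the sender's coins. Csisz\'ar and Narayan~\cite{CN} had shown that such codes exist. The codes of~\cite{GS} have a fixed rate, and the whole codeword is received. Their control information is stored in short contiguous blocks, so it is lost if the received set contains one bit of each block. Sarwate and Gastpar~\cite{SG} studied rateless codes for arbitrarily varying channels, using common randomness. To our knowledge, no efficient code without shared randomness was known to achieve capacity for arbitrary sets of received bits.

\subsection{Overview of our construction}
We first build a code that uses a short shared key, and then send the key inside the stream. This plan goes back to Ahlswede~\cite{Ahl}. Its efficient form, including the use of a pseudorandom mask, is due to~\cite{GS}. Our contribution is the method of sending the key.

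\subsubsection{A code with a short key}
We encode the message into a low-rate word $w$. Position $t$ of the stream carries one bit of $w$, selected by a hash of $t$ and hidden by a mask. For any fixed reception, a short block of $w$ then sees an almost memoryless channel whose capacity is determined by $I$. The encoder does not know this channel, so we protect the blocks by the universal polar code of Hassani and Urbanke~\cite{HU}. (See Section~\ref{sec:keyed}.)

\subsubsection{Removing the shared key}
We cannot reserve positions for the key, since the received set may avoid them. Instead we spread it over the whole stream. A \emph{beacon} has a seed $\sigma$ of $O(\log k)$ bits. The seed assigns to each position $t$ one bit of the key and a sign. The decoder can try all seeds and correlate what it received with each of them. Two difficulties arise.

First, the positions and the noise may be chosen so that a wrong seed imitates the true one and reports a wrong key. The imitator may depend on the true seed. We therefore view a random received position as a \emph{weak random source}, and compute the assignment by a \emph{non-malleable extractor}~\cite{DW,Li}. For most seeds, no other seed is then an imitator. (Non-malleable extractors were used for erasure list decoding in~\cite{BDT}.)

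Second, a short seed is bad with inverse-polynomial probability, so we need many beacons. If each beacon chose its own positions, one bad beacon could occupy all of $S$. We let the key decide which beacon speaks at each position. This looks circular, but the decoder does not need to know the decision. It sees each beacon as a faint bias over all of $S$. Good beacons vote for the correct key, and an energy argument shows that the few bad ones create few false votes. (See Section~\ref{sec:key}.)

\subsection{Discussion}
Our construction falls short of an ideal fountain in two ways. The exponent $c$ is small, whereas a random fountain has an overhead of about $\sqrt k$. Also, the code is nonlinear and has no distance guarantee, so it does not address the question of~\cite{ADE} about weight distributions.

Proposition~\ref{prop:limits} leaves room for a deterministic code that works for every message and every reception if the decoder may output a short list. An efficient code of this kind would achieve the list-decoding capacity of binary codes, which is a well-known open problem.

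\section{Fountain Codes}\label{sec:def}
\paragraph{Notation.}
Logarithms are in base 2. A binary-input memoryless symmetric channel is called a BMS channel. The \emph{cell} $S_{i,v}$ is the set of $t\in S_i$ with $e_t=v$, and $n_{i,v}$ is its size.

\begin{definition}[fountain code]
A fountain code with stream length $2^\ell$ consists of an encoder $\enc:\bit^k\times\bit^\ell\to\bit$ and a decoder. The decoder maps the classes of a reception and the received bits to a word in $\bit^k$.
\end{definition}

\paragraph{Conventions.}
Let $\eps$ be the power of two in $(k^{-c}/2,\,k^{-c}]$, and let $\ell=1/\eps$. A reception is \emph{sufficient} if
\[
n\le k/\eps,\qquad \Lambda\le1/\eps,\qquad I\ge k+\eps n.
\]
Every reception in Theorem~\ref{thm:main} is sufficient, and a sufficient reception has $n\ge k$.

We will define a parameter $\kappa\ge\ell$ with $\kappa=\poly(1/\eps)=k^{O(c)}$. All constants in exponents of $\kappa$ are absolute. We take $c$ so small that each power of $\kappa$ appearing below is at most $k^{\min\{\alpha,\,1/100\}}$, and we take $k$ sufficiently large.

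We use two standard facts.

\begin{fact}\label{fact:f}
Let $f(a,b)=(a+b)\bigl(1-H(\frac{a}{a+b})\bigr)$, so that $I=\sum_i f(n_{i,0},n_{i,1})$. The function $f$ is homogeneous of degree one. If its arguments lie in $[0,2n]$ and change by at most $A\ge1$, then it changes by $O(A\log n)$.
\end{fact}
\noindent This follows from $f(a,b)=a+b+a\log a+b\log b-(a+b)\log(a+b)$.

\begin{fact}\label{fact:tail}
Let $\kappa\le n^{1/3}/16$ be even. A sum of at most $n$ $\kappa$-wise independent variables in $[-1,1]$ deviates from its mean by more than $n^{2/3}$ with probability at most $2^{-\kappa}$.
\end{fact}
\noindent Indeed, the $\kappa$-th central moment equals that of independent variables, which is at most $(4\kappa n)^{\kappa/2}$. Now apply Markov's inequality.

\section{A Fountain Code with a Short Shared Key}\label{sec:keyed}
In this section the decoder is given a key $\omega$. The key marks a small fraction of the positions as \emph{beacon positions}. These are left free for Section~\ref{sec:key}.

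\begin{theorem}\label{thm:keyed}
Construction~\ref{con:keyed} below has a key of $3\kappa\ell$ bits and the following properties.
\begin{description}
\item[Capacity achieving:] For every message and every sufficient reception, the decoder fails with probability at most $2^{-\ell}/2$ over a uniform key. It does not read the beacon positions.
\item[Complexity:] Preprocessing and decoding take time $k\cdot\kappa^{O(1)}$, and each output bit takes time $\kappa^{O(1)}$.
\end{description}
\end{theorem}

\subsection{The construction}
We need a block code that works for all channels of a given capacity. The next lemma combines the staircase construction of~\cite{HU} with known bounds on the speed of polarization. It is proved in Appendix~\ref{app:univ}.

\begin{lemma}\label{lem:univ}
For every sufficiently small $\zeta>0$ and every $R\in(0,1-\zeta]$, there is a binary code of length $n_0=\poly(1/\zeta)$ and dimension at least $Rn_0$ with the following property. On every BMS channel of capacity at least $R+\zeta$, every codeword is decoded incorrectly with probability at most $2^{-1/\zeta}$. The decoder needs only the likelihood ratios of the received symbols. Construction, encoding and decoding are deterministic and take polynomial time.
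\end{lemma}

Let $N$ be the power of two in $[16k/\eps^2,\,32k/\eps^2)$. Apply the lemma with
\[
R=(1+\eps/4)\,k/N,\qquad \zeta=\eps k/(4N)\in(\eps^3/128,\ \eps^3/64].
\]
Let $\kappa$ be the least power of two that is at least $\max\{12n_0,\ 32/\eps^3\}$, and put
\[
M=\kappa^2,\qquad \gamma=\eps/8.
\]
The block code has error at most $2^{-2\ell}$. Since $R(N-n_0)\ge k$, we can encode a $k$-bit message by $\lfloor N/n_0\rfloor$ blocks of this code. We pad the result with zeros to a word $w\in\bit^N$.

\begin{construction}[The keyed code]\label{con:keyed}
The key $\omega$ describes three polynomials of degree less than $\kappa$ over $\GF(2^\ell)$. By truncating their values we obtain three independent $\kappa$-wise independent functions of the position $t$:
\begin{itemize}
\item $\role(t)$ equals each $j\in[M]$ with probability $\gamma/M$, equals $\mathsf{pilot}$ with probability $\gamma$, and equals $\mathsf{data}$ otherwise. If $\role(t)\in[M]$, then $t$ is a beacon position.
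\item $\mask(t)$ is uniform in $\bit$.
\item $\ind(t)$ is uniform in $[N]$.
\end{itemize}
The \emph{encoder} outputs $\mask(t)$ at a pilot position and $w_{\ind(t)}\oplus\mask(t)$ at a data position.

The \emph{decoder} removes the mask and proceeds in three steps.
\begin{enumerate}
\item It counts the pilots $\pi_{i,v}$ in class $i$ that were received as $v$. With $A=\lceil k^{3/4}\rceil$, it sets
\[
\hat n_{i,v}=\frac{1-2\gamma}{\gamma}\,\pi_{i,v}+A .
\]
\item It erases each coordinate of $w$ that is not the index of exactly one received data position. Any other coordinate was received once, in some class $i$. It is treated as the output of a BSC with crossover probability $\hat n_{i,1}/(\hat n_{i,0}+\hat n_{i,1})$.
\item It decodes each block of $w$ by Lemma~\ref{lem:univ}.
\end{enumerate}
\end{construction}

\subsection{Analysis of the decoding error}
Fix the message and a sufficient reception. Let $n'_{i,v}$ be the number of data positions in $S_{i,v}$, and note that $\pi_{i,v}$ is the number of pilots in $S_{i,v}$. By Fact~\ref{fact:tail}, except with probability $4\ell\cdot2^{-\kappa}$, all these counts are within $n^{2/3}$ of their means $(1-2\gamma)n_{i,v}$ and $\gamma n_{i,v}$. Fix a function $\role$ for which this holds. Since $n^{2/3}/\gamma\le A$, we have
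\begin{equation}\label{eq:est}
n'_{i,v}\le \hat n_{i,v}\le n'_{i,v}+2A .
\end{equation}

We compare the real experiment with a \emph{Poisson model}. In this model each coordinate of $w$ is observed through cell $(i,v)$ a Poisson number of times, with mean $\hat n_{i,v}/N$. All these numbers are independent. After Step~2, the model is a BMS channel $W$, and the decoder uses its true likelihood ratios.

\begin{claim}\label{cl:cap}
The capacity of $W$ is at least $R+\zeta$.
\end{claim}
\begin{proof}
Let $\nu=\sum_{i,v}\hat n_{i,v}/N$. By~\eqref{eq:est}, $\nu\le 2n/N\le\eps/8$. A coordinate is observed exactly once, and through cell $(i,v)$, with probability $e^{-\nu}\hat n_{i,v}/N$. Hence the capacity is $e^{-\nu}\sum_i f(\hat n_{i,0},\hat n_{i,1})/N$. By Fact~\ref{fact:f},
\[
\sum_i f(\hat n_{i,0},\hat n_{i,1})\ge(1-\eps/4)I-O(\ell A\log k)=(1-\eps/4)I-o(\eps k).
\]
Since $k+\eps n\le I\le n$, the capacity is at least
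\[
\frac{I-3\eps n/8-o(\eps k)}{N}\ge\frac{(1+\eps/2)k}{N}=R+\zeta. \qedhere
\]
\end{proof}

\begin{claim}\label{cl:poisson}
Each block of $w$ is decoded incorrectly with probability at most $4\cdot2^{-2\ell}+2^{-\kappa/2}$ over the function $\ind$.
\end{claim}
\begin{proof}
Let $n'=\sum n'_{i,v}$. A data position \emph{hits} the block if its index lies in it. This happens with probability $p=n_0/N$, so the expected number of hits is $\mu=pn'\le n_0$. Put $r=\kappa/2\ge6n_0$. Then
\begin{equation}\label{eq:binom}
\binom{n'}{r}p^r\le(e\mu/r)^r\le2^{-r}\le e^{-\mu}.
\end{equation}
In particular, there are at least $r$ hits with probability at most $2^{-r}$.

Let $a_{u,i,v}$ be the number of data positions of $S_{i,v}$ whose index is coordinate $u$ of the block. These counts determine whether the block is decoded correctly. Fix values for them with total $s<r$. The number of ways to choose which positions realize these values is at most $\prod (n'_{i,v})^{a_{u,i,v}}/a_{u,i,v}!$, and each choice has probability $N^{-s}$.

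Given such a choice, the indices of the other $n'-s$ positions are $r$-wise independent and uniform. Truncate inclusion--exclusion at the even order $r$, and compare with independent indices. By~\eqref{eq:binom}, the probability that none of these positions hits the block is at most
\[
(1-p)^{n'-s}+\binom{n'}{r}p^r\le 3e^{-\mu},
\]
where we used $ps=o(1)$.

Let $\hat\mu=p\sum\hat n_{i,v}$. By~\eqref{eq:est}, $\hat\mu\le\mu+o(1)$. So the probability of the given counts is at most
\[
4e^{-\hat\mu}\prod_{u,i,v}\frac{(\hat n_{i,v}/N)^{a_{u,i,v}}}{a_{u,i,v}!}.
\]
This is four times their probability in the Poisson model. In that model the error is at most $2^{-2\ell}$, by Claim~\ref{cl:cap} and Lemma~\ref{lem:univ}.
\end{proof}

By a union bound over the blocks, the total error is at most
\[
4\ell\cdot2^{-\kappa}+N\bigl(4\cdot2^{-2\ell}+2^{-\kappa/2}\bigr)\le2^{-\ell}/2 .
\]
The complexity bounds are immediate, since $n,N\le k\cdot\kappa^{O(1)}$. This proves Theorem~\ref{thm:keyed}.

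\section{Deterministic Fountain Codes}\label{sec:key}
We now use the beacon positions to send the key, and prove Theorem~\ref{thm:main}.

\paragraph{Non-malleable extractors.}
We use the following consequence of Li's construction. Let $U$ denote an independent uniform string.

\begin{theorem}[\cite{Li}]\label{thm:li}
There is a constant $C_0$ such that, for all $\ell$, all $\xi\in(0,1/2)$ and all $a\le\log(1/\xi)$, there is a function $\nm:\bit^\ell\times\bit^d\to\bit^a$ with $d\le C_0\log(\ell/\xi)$, computable in time $\poly(\ell/\xi)$, with the following property. Let $t$ be uniform on a subset of $\bit^\ell$ of size at least $(\ell/\xi)^{C_0}$, let $\sigma\in\bit^d$ be independent and uniform, and let $\phi:\bit^d\to\bit^d$ have no fixed point. Then
\[
\bigl(\sigma,\ \nm(t,\phi(\sigma)),\ \nm(t,\sigma)\bigr)\quad\text{and}\quad\bigl(\sigma,\ \nm(t,\phi(\sigma)),\ U\bigr)
\]
are at statistical distance at most $\xi$.
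\end{theorem}

We take
\[
L=\kappa^2,\qquad\beta=\kappa^{-6},\qquad\xi=\beta^2/4,\qquad a=1+\log L .
\]
Then $2^d=\kappa^{O(1)}$. Also $2^d\ge1/\xi$, by the lower bound on the seed length of any extractor~\cite{RT}.

Read $\nm(t,\sigma)$ as a \emph{slot} in $[L]$ and a \emph{sign} in $\{\pm1\}$. Let $\chi_{\sigma,u}(t)$ be this sign if the slot is $u$, and $0$ otherwise. For a word $g\in\{\pm1\}^L$, define the $\pm1$-valued \emph{pattern}
\[
P_{\sigma,g}=\sum_{u\in[L]}g_u\,\chi_{\sigma,u}.
\]

A class is \emph{large} if it has at least $\eps^2n$ positions. When a large class $S_i$ is under discussion, $t$ is uniform in $S_i$ and $\langle F,G\rangle=\mathbb E_t[F(t)G(t)]$. A seed $\sigma$ is \emph{admissible} for the class if, for every $\sigma'\ne\sigma$, the pair $(\nm(t,\sigma'),\nm(t,\sigma))$ is within statistical distance $\beta/2$ of $(\nm(t,\sigma'),U)$. The decoder can test admissibility, since it knows $S_i$. Distinct admissible seeds satisfy
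\begin{equation}\label{eq:orth}
|\langle P_{\sigma,g},P_{\sigma',g'}\rangle|\le\beta\qquad\text{for all } g,g'.
\end{equation}

\begin{construction}[The deterministic code]\label{con:main}
The \emph{encoder} parses the message as $x=(\omega,x')$, where $\omega$ has $3\kappa\ell$ bits. The first $Md$ bits of $x'$ are read as seeds $\sigma_1,\dots,\sigma_M$. Let $z\in\{\pm1\}^L$ consist of $+1$, followed by $\omega$ written in $\pm1$ notation, followed by padding. Put $P_j=P_{\sigma_j,z}$.
\begin{itemize}
\item If $\role(t)=j\in[M]$, output the bit $b$ with $(-1)^b=P_j(t)$.
\item Otherwise output the bit that Construction~\ref{con:keyed} assigns to $t$, with key $\omega$ and with $x'$, padded by zeros, as the message.
\end{itemize}
The \emph{decoder} sets $Y(t)=(-1)^{y_t}$ and $\tau=\gamma\eps^2/(2M)$.
\begin{enumerate}
\item For every large class and every seed $\sigma$ admissible for it, compute $Z(\sigma,u)=\langle Y,\chi_{\sigma,u}\rangle$ for all $u\in[L]$.
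\item If $\sum_u|Z(\sigma,u)|\ge\tau$, then $\sigma$ \emph{votes} for the vector of signs of $Z(\sigma,\cdot)$, negated if necessary so that its first entry is $+1$.
\item Find a word that gets at least $M/2$ votes within one class, and read $\omega$ from it.
\item Recover $x'$ by the decoder of Construction~\ref{con:keyed}.
\end{enumerate}
\end{construction}

\subsection{Good seeds}
Fix a sufficient reception and a large class $S_i$. Let $E(t)=(-1)^{e_t}$ and $\theta=\mathbb E_t[E(t)]=1-2\rho_i$. For $\sigma'\ne\sigma$, let $\Delta(\sigma,\sigma')$ be the statistical distance between
\[
\bigl(E(t),\ \nm(t,\sigma'),\ \nm(t,\sigma)\bigr)\quad\text{and}\quad\bigl(E(t),\ \nm(t,\sigma'),\ U\bigr).
\]
A seed $\sigma$ is \emph{good} if $\Delta(\sigma,\sigma')\le\beta/2$ for every $\sigma'\ne\sigma$. A good seed is admissible.

A uniform output has a uniform slot and an independent uniform sign. So if $\sigma$ is good, then for all $\sigma'\ne\sigma$, all slots $u$ and all words $g,g'$,
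\begin{align}
|\langle E\,P_{\sigma,g},\chi_{\sigma,u}\rangle-g_u\theta/L|&\le\beta,\label{eq:self}\\
|\langle E\,P_{\sigma',g'},\chi_{\sigma,u}\rangle|&\le\beta,\label{eq:cross}\\
|\langle E\,P_{\sigma',g'},P_{\sigma,g}\rangle|&\le\beta.\label{eq:cross2}
\end{align}

Call beacon $j$ \emph{bad} if $\sigma_j$ is not good or equals the seed of an earlier beacon. Put $B=\eps^2\kappa/16$.

\begin{claim}\label{cl:bad}
Except with probability $2^{-2\ell}$ over $\sigma_1,\dots,\sigma_M$, fewer than $B$ beacons are bad.
\end{claim}
\begin{proof}
Let $\phi(\sigma)\ne\sigma$ maximize $\Delta(\sigma,\cdot)$. The distance $\Delta$ is the average of the corresponding distances on the cells $S_{i,0}$ and $S_{i,1}$, weighted by their sizes. A cell of size less than $\xi|S_i|$ contributes at most $\xi$. Any other cell has size at least $\xi\eps^2k\ge(\ell/\xi)^{C_0}$, so Theorem~\ref{thm:li} applies to it. Hence $\mathbb E_\sigma[\Delta(\sigma,\phi(\sigma))]\le2\xi$. By Markov's inequality, at most a fraction $4\xi/\beta=\beta$ of the seeds are not good.

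Given the earlier seeds, a beacon is therefore bad with probability at most $\beta+M2^{-d}\le1/(2M)$. The probability that $B$ beacons are bad is at most $\binom MB(2M)^{-B}\le2^{-B}$. Finally, $B\ge2\ell$ because $\kappa\ge32/\eps^3$.
\end{proof}

\subsection{What the decoder measures}
The word $z$ is a function of the key, and so is the choice of beacon positions. The next claim shows that this dependence is harmless.

\begin{claim}\label{cl:measure}
Fix $x'$. Except with probability $\kappa^{O(1)}2^{-\kappa}$ over $\omega$, for all seeds $\sigma$ and all slots $u$,
\begin{equation}\label{eq:measure}
\Bigl|\langle Y,\chi_{\sigma,u}\rangle-\frac{\gamma}{M}\sum_{j=1}^M\langle E\,P_j,\chi_{\sigma,u}\rangle\Bigr|\le\beta .
\end{equation}
\end{claim}
\begin{proof}
Split $|S_i|\cdot\langle Y,\chi_{\sigma,u}\rangle$ according to the roles of the positions.

Consider first the pilot and data positions. The word $w$ depends only on $x'$. So, given $\role$ and $\ind$, their contribution is a sum of the variables $(-1)^{\mask(t)}$ with fixed coefficients in $\{0,\pm1\}$. Its mean is zero.

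The beacon positions contribute $\sum_{j\in[M]}\sum_{u'\in[L]}z_{u'}\,\Sigma_{j,u'}$, where
\[
\Sigma_{j,u'}=\sum_{t\in S_i}\mathbf 1[\role(t)=j]\;E(t)\,\chi_{\sigma_j,u'}(t)\,\chi_{\sigma,u}(t).
\]
The sum $\Sigma_{j,u'}$ does not involve $z$. Its terms are $\kappa$-wise independent, and its mean is $\frac\gamma M|S_i|\,\langle E\chi_{\sigma_j,u'},\chi_{\sigma,u}\rangle$.

Apply Fact~\ref{fact:tail} to these $ML+1$ sums, for each of the $2^dL$ pairs $(\sigma,u)$. If none deviates by more than $n^{2/3}$, then, whatever $z$ is, the left side of~\eqref{eq:measure} is at most $(ML+1)n^{2/3}/(\eps^2n)\le\beta$.
\end{proof}

\subsection{Counting the votes}
Assume that the conclusions of Claims~\ref{cl:bad} and~\ref{cl:measure} hold for the class. By the choice of parameters,
\begin{equation}\label{eq:tau}
\frac{\tau}{L}=\frac{\eps^3}{16\kappa^4}\ge2\kappa\beta .
\end{equation}
Call a seed \emph{genuine} if it is good and belongs to some beacon. There are at least $M-B\ge M/2$ genuine seeds.

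\begin{claim}\label{cl:true}
A genuine seed can vote only for $z$. If $|\theta|\ge\eps^2$, then every genuine seed votes.
\end{claim}
\begin{proof}
Suppose that $\sigma$ is good and is the seed of $m\ge1$ beacons. Apply~\eqref{eq:self} to these beacons and~\eqref{eq:cross} to the others. Together with~\eqref{eq:measure}, this gives
\[
|Z(\sigma,u)-\lambda z_u|\le2\beta\quad\text{for all }u,\qquad\text{where }\lambda=\frac{\gamma m\theta}{ML}.
\]
If $\sigma$ votes, then $|\lambda|\ge\tau/L-2\beta>2\beta$ by~\eqref{eq:tau}. The vector of signs is then $z$ or $-z$. Since $z_1=+1$, the vote is for $z$.

If $|\theta|\ge\eps^2$, then $|\lambda|\ge2\tau/L$. Hence $\sum_u|Z(\sigma,u)|\ge2\tau-2L\beta\ge\tau$, and $\sigma$ votes.
\end{proof}

\begin{claim}\label{cl:false}
At most $M/8$ seeds that are not genuine vote.
\end{claim}
\begin{proof}
Let $F=E\cdot\sum_jP_j$, where the sum is over the beacons whose seeds are not good. Then $|F|\le B$ everywhere.

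Suppose that $\sigma$ votes and is not genuine. Let $g$ be the vector of signs of $Z(\sigma,\cdot)$, and let $Q_\sigma=P_{\sigma,g}$. Then $\langle Y,Q_\sigma\rangle=\sum_u|Z(\sigma,u)|\ge\tau$. Multiplying~\eqref{eq:measure} by $g_u$ and summing over $u$ gives
\[
\frac\gamma M\sum_{j=1}^M\langle E\,P_j,Q_\sigma\rangle\ge\tau-L\beta .
\]
A good seed $\sigma_j$ differs from $\sigma$, so $|\langle E\,P_j,Q_\sigma\rangle|\le\beta$ by~\eqref{eq:cross2}. Removing these terms and using~\eqref{eq:tau}, we obtain
\[
\langle F,Q_\sigma\rangle\ge\frac M\gamma\bigl(\tau-(L+1)\beta\bigr)\ge\frac{M\tau}{2\gamma}=\frac{\eps^2}4 .
\]

Take any $r\le M$ such seeds. They are admissible, so~\eqref{eq:orth} gives $\|\sum Q_\sigma\|^2\le r+r^2\beta\le2r$. By the Cauchy--Schwarz inequality,
\[
\frac{r\eps^2}{4}\le\Bigl\langle F,\sum Q_\sigma\Bigr\rangle\le B\sqrt{2r}.
\]
Therefore $r\le32B^2/\eps^4=M/8$, and there cannot be $M/8+1$ such seeds.
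\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only $\omega$ and $\sigma_1,\dots,\sigma_M$ need to be random. They occupy the first $3\kappa\ell+Md\le k^\alpha$ bits of $x$. Fix all other bits arbitrarily.

Except with probability $\ell\,(2^{-2\ell}+\kappa^{O(1)}2^{-\kappa})\le2^{-\ell}/2$, the conclusions of Claims~\ref{cl:bad} and~\ref{cl:measure} hold for every large class. By Claims~\ref{cl:true} and~\ref{cl:false}, no word other than $z$ then gets $M/2$ votes in any class.

Since $I\ge\eps n$ and there are at most $1/\eps$ classes, some class has $|S_i|(1-H(\rho_i))\ge\eps^2n$. This class is large. As $H(\rho)\ge2\min\{\rho,1-\rho\}$, it also has $|\theta|\ge1-H(\rho_i)\ge\eps^2$. By Claim~\ref{cl:true}, the word $z$ gets at least $M/2$ votes in it. So Step~3 finds $\omega$.

The key $\omega$ is uniform and independent of $x'$. By Theorem~\ref{thm:keyed}, the probability that Step~4 fails when given the true key is at most $2^{-\ell}/2$. The total error is at most $2^{-\ell}\le2^{-k^c}$.

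There are $\kappa^{O(1)}$ seeds. Testing admissibility and computing all values $Z(\sigma,u)$ therefore takes time $n\cdot\kappa^{O(1)}$. A beacon bit takes time $\kappa^{O(1)}$. The efficiency bounds now follow from Theorem~\ref{thm:keyed} and the choice of $c$.
\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:univ}}\label{app:univ}
We use Ar{\i}kan's polar transform~\cite{Ari} and the following bound on the speed of polarization. It was proved in~\cite{GX}, and with constants independent of the channel in~\cite{MHU}.

\begin{theorem}\label{thm:polar}
There is an absolute constant $b\in(0,1)$ such that the following holds for every sufficiently large power of two $P$ and every BMS channel $W$ of capacity $C(W)$. At least $(C(W)-P^{-b})P$ of the $P$ synthetic channels have Bhattacharyya parameter at most $2^{-P^b}$.
\end{theorem}

Let $P=2^m$ be the least power of two with $P^b\ge8/\zeta$. Put $K=\lceil(R+\zeta/2)P\rceil$ and $\delta=2^{-\lceil2/\zeta\rceil}$. If $C(W)\ge R+\zeta$, then at least $K$ indices have Bhattacharyya parameter at most $\delta^2$. Call these indices \emph{reliable}. They depend on $W$.

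\paragraph{Encoding.}
We use the staircase of~\cite{HU}. Take $P$ rows, each with $P^2$ entries from $\GF(2^m)$. Place entry $j\in\{0,\dots,P^2-1\}$ of row $r\in\{0,\dots,P-1\}$ in column $j+r$. There are $P^2-P+1$ full columns. Fill each with a Reed--Solomon codeword of length $P$ and dimension $K$, and set all other entries to zero.

Cut every row into $P$ segments of length $P$. Split each segment into its $m$ bit planes, and apply the polar transform to each plane. The length of the code is $n_0=mP^3$. Its dimension is at least $mK(P^2-P)\ge(R+\zeta/2)(1-1/P)n_0\ge Rn_0$.

\paragraph{Decoding.}
Process the columns from left to right. For each bit of each entry in the current column, compute the successive cancellation posterior, given the channel outputs and the earlier bits of its plane. A bit is \emph{confident} if one of its values has posterior probability at least $1-\delta$. An entry is confident if all its bits are. Interpolate the column from $K$ confident entries, and fail if there are fewer.

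\paragraph{Analysis.}
It suffices to bound the error when all earlier bits are supplied correctly. By the symmetry of the channel, the probabilities below do not depend on the transmitted word~\cite{Ari}, so we may compute them for uniform inputs.

A bit is confident and wrong with probability at most $\delta$. At a reliable index, the expected posterior error is at most $\delta^2$. By Markov's inequality, such a bit fails to be confident with probability at most $\delta$.

A full column contains each of the $P$ indices exactly once, so it contains at least $K$ reliable entries. Hence every column is recovered, except with probability $2n_0\delta\le2^{-1/\zeta}$. \qed

\subsection{Proof of Corollary~\ref{cor:bsc}}
If the $p_t$'s are all equal, use one class. Otherwise divide $[0,1]$ into $\lfloor k^c\rfloor$ equal intervals, and classify $t$ by the interval that contains $H(p_t)$.

Let $\bar p_i$ be the average of $p_t$ over class $i$. Since $H$ is increasing on $[0,1/2]$, the value $H(\bar p_i)$ lies in the interval of the class. Hence
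\[
\sum_i|S_i|\,C(\bar p_i)\ge\sum_{t\in S}C(p_t)-2n/k^c\ge k+2n/k^c .
\]
By Hoeffding's inequality, the number of flips in every class is within $n^{2/3}$ of its mean, except with probability $2k^ce^{-2n^{1/3}}\le2^{-k^c}$. In that case Fact~\ref{fact:f} gives
\[
I\ge k+2n/k^c-O(k^cn^{2/3}\log n)\ge k+n/k^c.
\]
The noise is independent of the message, so we may fix it and apply Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:limits}}
For the first item, take three codewords. At every position two of them agree, so some pair agrees on at least $T/3$ positions.

For the second item, each position defines a function from $\bit^k$ to $\bit$, and there are $2^{2^k}$ such functions. So some $n$ positions define the same function. On these positions every codeword is all zeros or all ones, and the decoder has at most two possible outputs.

For the third item, apply the same argument to the $2^{r+2}$ encodings of four fixed messages. The decoder again has at most two possible outputs, so one of the four messages is never output. \qed

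\end{document}
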